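\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Sp}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title{The maximum spectral radius of triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Upper Bound Theorem states that the boundary of the cyclic $d$-polytope has the most facets among the triangulated $(d-1)$-spheres on $n$ vertices. In this paper, we prove its spectral analogue in all sufficiently high dimensions: for every $d\ge d_0$ and all sufficiently large $n$, the cyclic polytope maximizes the spectral radius of the $d$-uniform hypergraph of facets. For $d=3$, the corresponding statement is the conjecture of Ellingham, Lu and Wang on planar $3$-uniform hypergraphs, recently proved by Liu and O. We also characterize the extremal spheres. For odd $d$, they are the spheres whose facets agree with those of the cyclic polytope after the vertices are identified in pairs. In contrast with the planar case, there are exponentially many of them.
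\end{abstract}

\section{Introduction}\label{sec:intro}

Boots and Royle~\cite{BR} and Cao and Vince~\cite{CV} proposed $K_2+P_{n-2}$ as the planar graph of largest spectral radius. This was confirmed by Tait and Tobin~\cite{TT} for large $n$ and by Liu, Ning and Wang~\cite{LNW} for $n\ge9$. Ellingham, Lu and Wang~\cite{ELW} conjectured that the faces of the same triangulation form the extremal planar $3$-uniform hypergraph for large $n$, and Liu and O~\cite{LO} proved their conjecture. Related work treats graphs on other surfaces~\cite{ZFL} and hypergraphs whose shadows exclude a minor~\cite{LO2}. The triangulation $K_2+P_{n-2}$ is the boundary of the cyclic $3$-polytope. In higher dimensions, cyclic polytopes maximize the number of facets, by the Upper Bound Theorem of McMullen~\cite{M} and Stanley~\cite{S1}. In this paper, we show that they also maximize the spectral radius in all but finitely many dimensions.

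We identify a triangulated $(d-1)$-sphere $\Sp$ with the $d$-uniform hypergraph of its facets. Its \emph{spectral radius}, in the sense of Cooper and Dutle~\cite{CD}, is
\[
\lambda(\Sp)=\max\Bigl\{d\sum_{F\in\Sp}x^F:\ x\ge0,\ \sum_vx_v^d=1\Bigr\},\qquad x^F=\prod_{v\in F}x_v .
\]
The maximizer is unique and positive~\cite{FGH}. We call its positive multiples \emph{Perron vectors}; they satisfy $\lambda(\Sp)x_v^{d-1}=\sum_{F\ni v}x^{F\setminus\{v\}}$.

Let $\CC=\CC_{n,d}$ be the boundary of the cyclic $d$-polytope with vertices $1,\dots,n$ in their natural order. Put $\pi(i)=\min\{i-1,n-i\}$. The \emph{folding} of a hypergraph on $\{1,\dots,n\}$ is the multiset of the images of its hyperedges under $\pi$, each image being itself a multiset.

\begin{thm}\label{thm:main}
There is an absolute constant $d_0$ such that, for every $d\ge d_0$ and all $n\ge n_0(d)$, every triangulated $(d-1)$-sphere $\Sp$ on $n$ vertices satisfies
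\[
\lambda(\Sp)\le\lambda(\CC_{n,d}).
\]
\begin{itemize}
\item[$(a)$] For even $d$, equality holds if and only if $\Sp$ is neighborly.
\item[$(b)$] For $d=2m+1$, equality holds if and only if $\Sp$ can be labeled so that it has the same folding as $\CC_{n,d}$. The maximum is $(1+o(1))(4m)^{1-1/d}n^{m-1+1/d}/m!$.
\item[$(c)$] For odd $d$, there are at least $2^{n/4}$ pairwise nonisomorphic extremal spheres.
\end{itemize}
\end{thm}

The even case is an easy consequence of the Upper Bound Theorem and needs no restriction on $d$ or $n$. The content of the theorem is the odd case. There the Perron vector of $\CC$ has two dominant coordinates, at the \emph{hubs} $1$ and $n$, and the other coordinates approach a constant exponentially fast toward the middle of the order. For $d=3$, a triangulation is determined once two vertices are adjacent to all others. In higher dimensions, the link of a hub can be any neighborly sphere without changing the face numbers, and such spheres are abundant~\cite{Sh}. Hence we must control the whole sphere, including the parts whose effect on $\lambda$ is exponentially small.

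The proof begins with a stability argument modeled on that of~\cite{LO}, which reduces the problem to the link of a hub. We then contract the vertices of this link two at a time, in decreasing order of weight. We show that a deviation from the cyclic polytope at one step loses more than it can gain at all later steps. The contracted objects need not be spheres, so we work with mod~$2$ cycles. For these we prove an upper bound theorem with an error term, the \emph{defect}, which does not increase under links and can be controlled under contraction.

The tools are developed in Section~\ref{sec:def}, Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:remark} lists open problems. For polytopes and face rings, we refer to Ziegler~\cite{Z} and Stanley~\cite{S2}.

\section{Definitions and Tools}\label{sec:def}

Except in the proof of part $(a)$, $d=2m+1$ is fixed and sufficiently large, and $n\to\infty$. \emph{Constants in $O(\cdot)$ are absolute.} Constants in $O_d(\cdot)$, $\lesssim$ and $\asymp$, and rates in $o(\cdot)$, may depend on $d$. We write $\|\cdot\|$ for the Euclidean norm and $s_+=\max\{s,0\}$.

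A \emph{family} is a finite multiset of sets, and $+$ denotes multiset union. For a family $\FF$, let $\deg_\FF(\sigma)$ be the number of members containing $\sigma$. The \emph{link} $\FF_\sigma$ consists of these members with $\sigma$ removed. Let $\FF-v$ consist of the members avoiding $v$, and let $v\FF$ be obtained by adding $v$ to every member. Put $\dist(\FF,\FF')=|\FF\setminus\FF'|+|\FF'\setminus\FF|$. A \emph{$k$-cycle} on $V$ is a family of $k$-subsets of $V$ in which every $(k-1)$-set has even degree; we put $\nu=|V|-k$. To \emph{contract} a set $S$, delete the members having at least two vertices in $S$ and identify the vertices of $S$. Links and contractions of cycles are cycles. Every link in a triangulated sphere is a homology sphere or the empty family. Put
\[
h_j(\nu)=\binom{\nu+j-1}{j},\qquad f(k,\nu)=\sum_{j=0}^kh_{\min\{j,k-j\}}(\nu).
\]
Thus $f(k,\nu)$ is the number of facets of $\CC_{k+\nu,k}$.

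Our first lemma uses the Gorenstein algebra of a cycle, studied by Ayzenberg and Masuda~\cite{AM} and by Adiprasito, Papadakis and Petrotou~\cite{APP}. Its description by point evaluations is that of Karu and Xiao~\cite{KX}.

\begin{lem}\label{lem:alg}
To every $k$-cycle $Z$ on $V$ with $\nu\ge1$ one can assign nonnegative integers $\rho_j=\rho_{k-j}\le h_j(\nu)$, for $0\le j\le k$, such that the \emph{defect} $\df(Z)=|Z|-\sum_j\rho_j$ has the following properties.
\begin{itemize}
\item[$(i)$] $\df(Z)$ is at least the number of members of $Z$ that cancel modulo $2$. It is zero for a homology sphere and for the empty family.
\item[$(ii)$] For $|\sigma|\le k$, $\df(Z_\sigma)\le\df(Z)$, and hence $\deg_Z(\sigma)\le f(k-|\sigma|,\nu)+\df(Z)$.
\end{itemize}
For $k=2r\ge2$, put $\kappa(Z)=h_r(\nu)-\rho_r$. Then the following also hold.
\begin{itemize}
\item[$(iii)$] $\kappa(Z)\le f(2r,\nu)-\sum_j\rho_j\le(1+2r/\nu)\kappa(Z)$, and every $v\in V$ has degree at least $f(2r-1,\nu)-2(1+r/\nu)\kappa(Z)$.
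\item[$(iv)$] Let $Z'$ be a $2r$-cycle on $V'\subseteq V$, with $\nu'=|V'|-2r\ge0$, and put $\kappa(Z')=0$ if $\nu'=0$. For every $v\in V$,
\[
\kappa(Z')\le\kappa(Z)+\dist(Z-v,Z'-v)-\bigl(h_r(\nu)-h_r(\nu')\bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega_v$ $(v\in V)$ be linear forms in $\nu$ variables whose coefficients are algebraically independent over $\mathbb F_2$. Let $\mathcal R$ be the polynomial ring in these variables over the field generated by the coefficients. Put $\omega_F=\prod_{v\in F}\omega_v$ and, for $|F|=k$, put $[F]=\det(\omega_v:v\notin F)\ne0$. For a $(k+1)$-set $G$, define a point $p_G$ by $\omega(p_G)=\det(\omega,\ \omega_v:v\notin G)$ for all linear forms $\omega$. Evaluation at $p_G$, divided by $\prod_{v\in G}[G\setminus\{v\}]$, sends $\omega_F$ to $1/[F]$ if $F\subset G$ and to $0$ otherwise. For any $v\in V$,
\begin{equation}\label{eq:cone}
Z\equiv\sum_{F\in Z-v}\partial(F\cup\{v\})\pmod2 .
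\end{equation}
Adding the corresponding $|Z-v|$ evaluations gives a functional $\varphi_Z$ on $\mathcal R_k$ with $\varphi_Z(\omega_F)=\deg_Z(F)/[F]$. The $h_k(\nu)$ products $\omega_F$ with $v\notin F$ are independent, as the same evaluations show. So they form a basis of $\mathcal R_k$, and $\varphi_Z$ does not depend on $v$. Let $\mathcal I$ be the largest homogeneous ideal with $\varphi_Z(\mathcal I_k)=0$. Put $\mathcal A(Z)=\mathcal R/\mathcal I$ and $\rho_j=\dim\mathcal A(Z)_j$. Then $\rho_j$ is the rank of the pairing of $\mathcal R_j$ with $\mathcal R_{k-j}$ given by $\varphi_Z$.

Since $\varphi_Z(\omega_vg)=\varphi_{Z_v}(g)$, we have $\omega_v\mathcal A(Z)\cong\mathcal A(Z_v)$. Also, $\mathcal A(Z)$ is a quotient of the homogeneous coordinate ring of at most $|Z-v|$ projective points, at none of which $\omega_v$ vanishes. Hence $\dim\mathcal A(Z)/(\omega_v)\le|Z-v|$, that is, $\df(Z_v)\le\df(Z)$. This proves $(ii)$, and $\df(Z)\ge0$ follows by induction on $k$. Applying this to the reduction of $Z$ modulo $2$ gives the first part of $(i)$. For a homology sphere, the quotient of $\mathcal R$ by the products $\omega_\sigma$ over the nonfaces $\sigma$ is an Artinian reduction of the face ring. It is Gorenstein of dimension $|Z|$ with socle in degree $k$~\cite{S2}. It surjects onto $\mathcal A(Z)$ without killing the socle, so it equals $\mathcal A(Z)$.

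$(iii)$ The ratio $\dim\mathcal I_j/h_j(\nu)$ is nondecreasing in $j$. To see this, pass to an initial ideal, and join each monomial of degree $j$ to its product with each variable, with multiplicity equal to the new exponent of that variable. The resulting bipartite multigraph is biregular. As $\sum_{j<r}h_j(\nu)=(r/\nu)h_r(\nu)$, we get $\sum_{j<r}\dim\mathcal I_j\le(r/\nu)\kappa(Z)$, which gives the first assertion. The second follows because multiplication by $\omega_v$ embeds the degree $j$ part of the ideal of $Z_v$ in $\mathcal I_{j+1}$.

$(iv)$ If $Z'$ is regarded as a cycle on $V$, then $\varphi_{Z'}$ factors through $\mathcal R/(\omega_w:w\notin V')$, so its ranks do not depend on the ground set. They vanish if $\nu'=0$. By~\eqref{eq:cone}, $\varphi_Z-\varphi_{Z'}$ is a combination of at most $\dist(Z-v,Z'-v)$ evaluations, each of which has rank one.
\end{proof}

For a $2r$-cycle with $r,\nu\ge1$, put $J(Z)=|Z|-f(2r,\nu)+(1+4r/\nu)\kappa(Z)$. Part $(iii)$ gives
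\begin{equation}\label{eq:J}
\df(Z)+\frac{2r}\nu\kappa(Z)\le J(Z)\le\df(Z)+\frac{4r}\nu\kappa(Z),\qquad\kappa(Z)\le\df(Z)+f(2r,\nu)-|Z| .
\end{equation}
For two $k$-cycles and any vertex $v$, \eqref{eq:cone} and part $(i)$ give
\begin{equation}\label{eq:dist}
\dist(Z,Z')\le2(k+1)\dist(Z-v,Z'-v)+2\df(Z)+\bigl||Z|-|Z'|\bigr| .
\end{equation}

The next lemma uses two known facts about a homology sphere $\mathcal T$ on at most $n$ vertices with facets of size $2k+1\le d$. By the Dehn--Sommerville relations, if $\mathcal T$ has $s$ faces of size $k$, then $|\mathcal T|\lesssim s$ and $|\mathcal T|=2s+O_d(n^{k-1})$. By the Gr\"unbaum--Kalai--Sarkaria inequality, every subcomplex of $\mathcal T$ has at most $k+2$ times as many faces of size $k+1$ as of size $k$. This was proved by Adiprasito~\cite[Remark~1.1]{A}; see also~\cite{APP,KX} for the underlying Lefschetz theorem.

\begin{lem}\label{lem:sparse}
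\begin{itemize}
\item[$(i)$] Let $\mathcal T$ be as above, with $k\ge1$. Give its vertices nonnegative weights $\xi_v$, and let $\xi_{F,2}$ be the second largest weight in $F$. Then $\sum_{F\in\mathcal T}\xi_{F,2}\lesssim n^{k-1}\sum_v\xi_v$.
\item[$(ii)$] In a homology sphere on at most $n$ vertices with facets of size $2m$, all vectors $\xi,\xi',\xi''$ satisfy $\sum\deg(uvw)|\xi_u\xi'_v\xi''_w|\lesssim n^{m-5/4}\|\xi\|\|\xi'\|\|\xi''\|$, where the sum is over distinct $u,v,w$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ It suffices to show that $O_d(|S|n^{k-1})$ facets have at least two vertices in a given set $S$. Keep $S$, and keep each other vertex independently with probability $|S|/n$. In expectation, $O_d(|S|^k)$ faces of size $k$ survive, and hence $O_d(|S|^k)$ faces of size $k+1$. Thus $O_d(|S|n^{k-1})$ faces of size $k+1$ have at least two vertices in $S$. Now apply the first fact to the links of the edges in $S$.

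$(ii)$ Take unit vectors. Vertex degrees are $O_d(n^{m-1})$, so the terms having an entry of absolute value at most $n^{-1/4}$ total $O_d(n^{m-5/4})$, by the Cauchy--Schwarz inequality. The other entries of each vector have $\ell^1$-norm at most $n^{1/4}$, and triples have degree $O_d(n^{m-2})$.
\end{proof}

The \emph{pendulum polygon} of an ordered set $V=\{w_0,w_1,\dots\}$ is the cycle graph $w_0w_1w_3w_5\cdots w_4w_2w_0$. The \emph{model} of a $2r$-cycle $Z$ on $V$ is the family $Z^\circ$ of vertex sets of the $r$-edge matchings of this polygon. For any quantity $q$ computed from $Z$, we write
\[
\Delta q=q(Z)-q(Z^\circ).
\]
For $\nu\ge1$, Gale's evenness condition identifies $Z^\circ$ with $\CC_{|V|,2r}$ and gives the following facts. Contractions of arcs and links of edges of the polygon are again models. We have $|Z^\circ-v|=h_r(\nu)$. Finally, $\deg_{Z^\circ}(\sigma)=f(2r-|\sigma|,\nu)$ if $\sigma$ is empty, a vertex, an edge of the polygon, or such an edge together with one more vertex. By Lemma~\ref{lem:alg}$(ii)$,
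\begin{equation}\label{eq:ubt}
\Delta\deg_Z(\sigma)\le\df(Z)\qquad\text{for these sets }\sigma .
\end{equation}

For $\xi\in\R^V$, put $Q_Z(\xi)=\sum_{v<w}\deg_Z(vw)\xi_v\xi_w$ and $\Var(\xi)=\sum_{v<w}(\xi_v-\xi_w)^2$. Let $\Cyc(\xi)$ be the sum of $\xi_v\xi_w$ over the edges of the polygon. For $r\ge2$ and $n'=|V|$, put $G_r(n')=n'^{\,r-1}/(r-1)!$ and $g_r(n')=4n'^{\,r-2}/(r-2)!$, so that $n'g_r=(4r-4)G_r$. Counting matchings shows that vertex degrees in $Z^\circ$ are $2G_r+O_d(n'^{\,r-2})$ and that
\begin{equation}\label{eq:Qmodel}
Q_{Z^\circ}(\xi)=G_r\Cyc(\xi)+\frac{g_r}2\Bigl(\sum_v\xi_v\Bigr)^2+O_d(n'^{\,r-2})\|\xi\|^2 .
\end{equation}
The next lemma rests on an analogue of the subtour inequalities for Hamiltonian cycles.

\begin{lem}\label{lem:quad}
Let $Z$ be a $2r$-cycle on $V$, where $2\le r\le m$ and $\sqrt n\le n'\le n$. Suppose that every set of at most $n^{1/5}$ vertices meets at most $t_3$ members of $Z$ in three or more vertices. If $\xi=\xi^0+u$ is nonincreasing on $V$, then
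\[
\Delta Q_Z(\xi)\le\frac{g_r(n')}2\Var(u)+O_d\bigl(J(Z)+t_3+n^{r-1.1}\bigr)\bigl(\|\xi^0\|_1+\|u\|\bigr)^2 .
\]
\end{lem}

\begin{proof}
Put $J'=J(Z)+t_3+n^{r-1.1}$. Note that $Z^\circ$ satisfies the hypothesis with $t_3\lesssim n^{r-1.4}$. Let $S$ be an initial segment of $V$ with $1\le|S|\le n^{1/5}$, let $v\in S$, and put $\gamma(S)=\sum_{F\in Z}(|F\cap S|-1)_+$. Contract $S$ to $v$, obtaining $Z'$. Then
\[
\dist(Z-v,Z'-v)=\sum_{w\in S\setminus\{v\}}\deg(w)-\gamma(S).
\]
By Lemma~\ref{lem:alg}$(iv)$ and~\eqref{eq:ubt}, $\kappa(Z')\le\kappa(Z)+|S|J'-\Delta\gamma(S)$. Also $\Delta|Z'|=\Delta|Z|-\Delta\gamma(S)+O_d(J')$. Since $\nu'\ge\nu/2$, Lemma~\ref{lem:alg}$(iii)$ gives $\Delta|Z'|+(1+4r/\nu)\kappa(Z')\ge0$. Therefore $\Delta\gamma(S)\le O_d(|S|J')$.

For two such segments $S\subseteq S'$, let $b(S,S')$ be the sum of $\deg(vw)$ over $v\in S$, $w\in S'\setminus\{v\}$. If $|S'|\le|S|+1$, then $b(S,S')=\gamma(S)+\gamma(S')+O_d(J')$. Otherwise $b(S,S')\le\sum_{v\in S}\deg(v)+O_d(J')$. In the model, $b(S,S')$ is then at least this degree sum, because $S'$ contains all polygon neighbors of $S$. In both cases, $\Delta b(S,S')\le O_d(|S|J')$. The same holds for final segments.

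Put $\theta=n^{-1/10}\|\xi\|$, $\xi^+=(\xi-\theta)_+$, $\xi^-=(-\xi-\theta)_+$ and $\xi'=\xi^+-\xi^-$. Each of $\xi^\pm$ is a nonnegative combination of indicators of nested segments as above, so $\Delta Q_Z(\xi^\pm)\le O_d(J')\|\xi\|^2$. The supports of $\xi^+$ and $\xi^-$ are not adjacent on the polygon. By~\eqref{eq:Qmodel},
\[
Q_Z(\xi')\le Q_Z(\xi^+)+Q_Z(\xi^-)\le G_r\Cyc(\xi')+O_d(J')\|\xi\|^2 .
\]
Put $\psi(s)=s^2-(|s|-\theta)_+^2$. We have $2Q_Z(\xi)=(2r-1)\sum_v\deg(v)\xi_v^2-\sum_{v<w}\deg(vw)(\xi_v-\xi_w)^2$ and $|\xi'_v-\xi'_w|\le|\xi_v-\xi_w|$. Hence
\[
Q_Z(\xi)\le Q_Z(\xi')+(2r-1)G_r\sum_v\psi(\xi_v)+O_d(J')\|\xi\|^2 .
\]
The vector $\xi-\xi'$ has total variation at most $4\theta$ around the polygon, so $\Cyc(\xi')\le\Cyc(\xi)-\sum_v\psi(\xi_v)+O(\theta\|\xi\|)$. Together with~\eqref{eq:Qmodel}, these bounds give
\[
\Delta Q_Z(\xi)\le\frac{g_r}2\Bigl(n'\sum_v\psi(\xi_v)-\Bigl(\sum_v\xi_v\Bigr)^2\Bigr)+O_d(J')\|\xi\|^2 .
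\]
Finally, $\sum_v\psi(\xi_v)\le\|u\|^2+2\theta\|\xi^0\|_1$ and $(\sum_v\xi_v)^2\ge(\sum_vu_v)^2-2\sqrt n\,\|\xi^0\|_1\|u\|$.
\end{proof}

We next describe the Perron vector of $\CC$. By symmetry, it is constant on each \emph{level} $\pi^{-1}(j)$. Let $\ell=\lceil n/2\rceil-1$ be the last level.

\begin{prop}\label{prop:perron}
There is a Perron vector of $\CC$ with value $2y_0\asymp n^{1/d}$ on the hubs and value $y_j>1$ on level $j\ge1$ such that, with $z_j=y_j-1$,
\begin{equation}\label{eq:rec}
y_j^{2m}-1=\Bigl(\frac12+O\Bigl(\frac1m\Bigr)\Bigr)z_{j-1}\qquad(1\le j\le\ell).
\end{equation}
\end{prop}

\begin{proof}
Give the polygon on $\mathbb Z/(n-1)$ the vertex weights $y_j=y_{-j}$ and the edge weights $y_jy_{j+1}$. By Gale's condition, $\sum_{F\in\CC}x^F$ is $4y_0$ times the total weight of the $m$-matchings. Let $p_j$ be the weight of the $(m-1)$-matchings avoiding $j$ and $j+1$. For $j\ne0$, the eigenequation reads $\lambda(\CC)y_j^{2m}=4y_0(p_{j-1}y_{j-1}+p_jy_{j+1})$.

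Normalize first by $\sum x_v^d=n$. A test vector gives $\lambda(\CC)\gtrsim n^{m-1+1/d}$. It follows that $y_0\asymp n^{1/d}$ and that the edge weights have sum $\asymp n$. Each of them is at most $n^{2/d}$, so all $p_j$ equal $(1+O_d(n^{-1+2/d}))p$ for some $p\asymp n^{m-1}$. Rescale by a factor $\asymp1$ so that $\lambda(\CC)=8y_0p$. Then $2y_j^{2m}=(1+o(1))(y_{j-1}+y_{j+1})$. Considering the smallest coordinate, and the largest coordinate on the levels from $j$ on, gives $1-o(1)\le y_j\le2y_0^{1/(2m)^j}$.

Put $\xi_j=y_j-y_{j+1}$, and let $p_k[i,i']$ be the weight of the $k$-matchings avoiding the arc $[i,i']$. Then
\[
p_k[i+1,i'+1]-p_k[i,i']=y_{i-1}y_i\,p_{k-1}[i-1,i'+1]-y_{i'+1}y_{i'+2}\,p_{k-1}[i,i'+2].
\]
Induction on $k$ gives $|p_j-p_{j-1}|\le n^{m-2+O(1/d)}\max_{|l-j|\le m}|\xi_l|$. Put $X_j=\max\{|\xi_l|:j_+\le l<\ell\}$, and note that $\xi_\ell\in\{0,-\xi_{\ell-1}\}$. Subtracting consecutive eigenequations yields
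\begin{equation}\label{eq:diff}
2(y_j^{2m}-y_{j+1}^{2m})=k_j\xi_j=\xi_{j-1}+\xi_{j+1}+O(n^{-1/2})X_{j-2m}\qquad(1\le j<\ell),
\end{equation}
where $4m-o(1)\le k_j\lesssim y_0^{1/(2m)^{j-1}}$.

We show by induction on $j$ that $X_{j-1}\le2(k_j+1)X_j$. The earlier cases give $X_{j-2m}\le n^{O(1/d)}X_{j-1}$, so the error in~\eqref{eq:diff} is $o(X_{j-1})$ at all indices from $j$ on. The equation at $j$ gives the assertion. The equation at an index attaining $X_j$ also gives $X_j\le X_{j-1}/(3m)$. Thus $X_j=|\xi_j|$ and $k_j\xi_j=(1+O(1/m))\xi_{j-1}$, and $\xi_0,\dots,\xi_{\ell-1}$ are all positive. Since $\xi_{\ell-1}=o(1)$, we have $y_\ell=1+o(1)$. Rescale by a factor $1+o(1)$ so that $2(y_\ell^{2m}-1)=\xi_{\ell-1}$. Summing from $j$ on gives~\eqref{eq:rec}.
\end{proof}

Put $\zeta_j=\min\{z_j,1\}$ and $\chi_j=\prod_{j<l\le\ell}y_l^2-1$. By~\eqref{eq:rec},
\begin{equation}\label{eq:decay}
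z_jy_j^4=O(z_{j-1}/m),\qquad\zeta_j\gtrsim\zeta_{j-1}.
\end{equation}
Moreover, $y_m$ is at least a positive power of $n$, and $z_j\ge1$ for only $O(\log\log n)$ indices. With $s=(1+y_j)/2$, \eqref{eq:rec} gives $1+\chi_j\le s^{(1+O(1/m))/m}$. Bernoulli's inequality then gives $m\chi_j\le(2+O(1/m))(\sqrt s-1)$. Since $3(2s-1)\le2s(\sqrt s+1)$, we obtain
\begin{equation}\label{eq:chi}
\chi_j=O\Bigl(\frac{z_j}{m\sqrt{y_j}}\Bigr),\qquad\frac{y_j}{1+y_j}\cdot2m\chi_j\le\Bigl(\frac23+O\Bigl(\frac1m\Bigr)\Bigr)z_j .
\end{equation}
The final comparison depends on the inequality $2/3<1$.

\section{Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
By the Upper Bound Theorem for vertex links, every degree in $\Sp$ is at most $f(d-1,n-d)$. For even $d$, this is the common degree in $\CC$. The arithmetic--geometric mean inequality bounds the spectral radius of a connected hypergraph by its maximum degree, with equality exactly when it is regular. So $\lambda(\Sp)\le\lambda(\CC)$, with equality exactly when $|\Sp|=|\CC|$, that is, when $\Sp$ is neighborly.
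\end{proof}

From now on, $d=2m+1$ and $\lambda(\Sp)\ge\lambda:=\lambda(\CC)$. Let $x$ be a Perron vector of $\Sp$, with coordinates $x_1\ge x_2\ge\cdots$. List the vertices in this order as $v_1,v_2,a_1,b_1,a_2,b_2,\dots$. We call $v_1,v_2$ the hubs and $\{a_j,b_j\}$ level $j$; the last level may be a single vertex. Let $W_j$ be the union of the levels $j,\dots,\ell$.

For a family $\FF$ on $\{*\}\cup W_1$, where $*$ is an extra vertex, put
\[
P(\FF)=\sum_{F\in\FF}x^F,\qquad P_1(\FF)=\sum_{F\in\FF}(x^F-1),\qquad P_2(\FF)=\sum_{F\in\FF}\Bigl(x^F-1-\sum_{v\in F}(x_v-1)\Bigr).
\]
We write $P(\FF;t)$ and $P_2(\FF;t)$ when $*$ has weight $t$. The vertex $*$ comes first in the order.

\subsection{Reduction to the link of a hub}

\begin{claim}\label{cl:stab}
If $\sum_vx_v^d=n$, then $x_1,x_2=(1+o(1))(n/2d)^{1/d}$ and $x_3=o(n^{1/d})$. Moreover, $\lambda(\Sp)=(1+o(1))(4m)^{1-1/d}n^{m-1+1/d}/m!$.
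\end{claim}

\begin{proof}
Fix $\theta>0$, and call $v$ \emph{heavy} if $x_v\ge\theta n^{1/d}$. By Lemma~\ref{lem:sparse}$(i)$ with weights $x_v^{2m}$, the facets with no heavy vertex have total weight $O_d(\theta n^{m+1/d})$. The other facets have weight at most
\[
\frac1{2m}\sum_vx_v^{2m}\sum_{h\text{ heavy},\ h\ne v}x_h\deg(hv).
\]
Up to $O_d(n^{m-2})$, $\deg(hv)$ is twice the number of faces of size $m$ that contain $v$ in the link of $h$. By the van Kampen--Flores theorem~\cite{Ma}, the join of $m+1$ three-point sets does not embed in the $2m$-sphere. Hence the faces of size $m$ common to three vertex links contain no complete $m$-partite hypergraph with parts of size three. By a theorem of Erd\H os~\cite{E}, they number $o(n^m)$. So the inner sum is at most $2(x_1+x_2)\binom n{m-1}+n^{1/d}e_v$, where $0\le e_v\le O_d(\theta^{-d}n^{m-1})$ and $\sum_ve_v=o(n^m)$. H\"older's inequality now gives
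\[
\frac{m!}{n^{m+1/d}}\sum_{F\in\Sp}x^F\le\frac{x_1+x_2}{n^{1/d}}\Bigl(1-\frac1n\sum_{h\text{ heavy}}x_h^d\Bigr)^{2m/d}+O_d(\theta)+o(1).
\]
The function $(p+q)(1-p^d-q^d)^{2m/d}$ has its unique maximum at $p=q=(2d)^{-1/d}$. On $\CC$, a vector constant off the hubs attains this value asymptotically. Let $n\to\infty$ along subsequences, and then let $\theta\to0$.
\end{proof}

Rescale $x$ by a factor $\asymp1$ so that $x_1+x_2=4y_0$. Let $y$ be the vector on $W_1$ with value $y_j$ on level $j$. Let $\Sigma_1,\Sigma_2$ be the links of the hubs, with the other hub renamed $*$. For $\Sigma\in\{\Sigma_1,\Sigma_2\}$, put $\delta(\Sigma)=-\Delta|\Sigma|$ and $\delta(v)=-\Delta\deg_\Sigma(v)$. These numbers are nonnegative, and $\sum_v\delta(v)=2m\delta(\Sigma)$. By the Upper Bound Theorem for $\Sp$ and for the link of $v_1v_2$, at most $\delta(\Sigma_1)+\delta(\Sigma_2)$ facets avoid both hubs. Let $S_0$ be their total weight. Put
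\[
\mu=\frac\lambda{4y_0},\qquad\Psi(\Sigma,x)=P(\Sigma;y_0)-\frac\mu d\sum_{v\in W_1}x_v^d,\qquad\Psi^\circ=\Psi(\Sigma^\circ,y).
\]
By the definition of $\lambda$, the vector $y$ maximizes $\Psi(\Sigma^\circ,\cdot)$. As in~\cite{LO}, giving $*$ the weight $x_1x_2/(x_1+x_2)\le y_0$ accounts for the facets containing both hubs. Since $x_1^d+x_2^d\ge2(2y_0)^d$, we obtain
\begin{equation}\label{eq:start}
x_1\bigl(\Psi(\Sigma_1,x)-\Psi^\circ\bigr)+x_2\bigl(\Psi(\Sigma_2,x)-\Psi^\circ\bigr)+S_0\ge0,
\end{equation}
with strict inequality if $\lambda(\Sp)>\lambda$. Put $G=G_m(n-1)$, $g=g_m(n-1)$ and $f_1=f(2m-1,n-d)=(2+o(1))G$. The eigenequation of $\CC$ on the last level gives $|\mu-f_1|\le n^{m-2+O(1/d)}$.

\begin{claim}\label{cl:poly}
We have $\sum_{v\in W_1}(x_v-1)^2(1+x_v)^{d-2}\le n^{O(1/d)}$ and
\[
S_0\le o(y_0)\bigl(\delta(\Sigma_1)+\delta(\Sigma_2)\bigr)+n^{m-2+O(1/d)}.
\]
\end{claim}

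\begin{proof}
Put $\phi(s)=(s^d-1)/d-(s^{2m}-1)/(2m)\asymp(s-1)^2(1+s)^{d-2}$ and $\phi_0=\sum_{v\in W_1}\phi(x_v)$. We have $P(\Sigma-*)\le\sum_{v\in W_1}(f_1-\delta(v))x_v^{2m}/(2m)$, and Lemma~\ref{lem:sparse}$(i)$ gives $P(\Sigma_*)\lesssim x_3n^{m-1}$. Since $\Psi^\circ\ge\Psi(\Sigma^\circ,\mathbf1)$,
\[
\Psi^\circ-\Psi(\Sigma,x)+n^{m-1+O(1/d)}\ge f_1\phi_0+\frac1{2m}\sum_{v\in W_1}\delta(v)x_v^{2m}+f_1\gtrsim f_1\phi_0+\delta(\Sigma).
\]
The last step uses $\delta(v)\le f_1$, and $\phi(x_v)\gtrsim1$ when $x_v\le1/2$. Lemma~\ref{lem:sparse}$(i)$, applied to the vertices of $W_1$ with $x_v>2$, gives $S_0\lesssim x_3(\delta(\Sigma_1)+\delta(\Sigma_2)+f_1\phi_0)$. As $x_3=o(x_2)$, \eqref{eq:start} yields $\phi_0\le n^{O(1/d)}$.

Thus $x_v\le n^{O(1/d^2)}$ on $W_1$, and $x_v>2$ for only $n^{O(1/d)}$ vertices. A facet in $W_1$ with at most three such vertices has weight $o(y_0)$. The others number at most $n^{m-2+O(1/d)}$ by Lemma~\ref{lem:alg}$(ii)$, and each has weight at most $n^{O(1/d)}$.
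\end{proof}

Put $s_0=\min\{1,f_1/\mu\}=1-o(1)$ and $\hat x_v=\max\{x_v,s_0\}$ for $v\in W_1$. Let $u=\hat x-y$, with $u_*=0$, and let $\eta=\|u\|$. Evaluating $P_2$ at $\hat x$, define
\[
\Xi(\Sigma)=\Delta P_2(\Sigma;y_0)-\frac g2\Var(u)-\frac G2\eta^2-\frac{\delta(\Sigma)}{2d}.
\]

\begin{claim}\label{cl:master}
We have $\eta\le n^{-1/25}$ and $x_1\Xi(\Sigma_1)+x_2\Xi(\Sigma_2)\ge0$. The last inequality is strict if $\lambda(\Sp)>\lambda$.
\end{claim}

\begin{proof}
For $F\in\Sigma$,
\[
\hat x^F-x^F\ge s_0^{2m}-\prod_{v\in F}\min\{x_v,s_0\}\ge\sum_{v\in F}\frac{(s_0^{2m}-x_v^{2m})_+}{2m}\ge\sum_{v\in F}\frac{(s_0^d-x_v^d)_+}{ds_0}.
\]
Since $\mu s_0\le f_1$, this gives $\Psi(\Sigma,x)-\Psi(\Sigma,\hat x)\le\sum_v\delta(v)/d=(1-1/d)\delta(\Sigma)$. As $\hat x\ge1-o(1)$,
\[
\Psi(\Sigma,\hat x)-\Psi(\Sigma^\circ,\hat x)\le\Delta P_2(\Sigma;y_0)-(1-o(1))\delta(\Sigma).
\]
Now expand $\Psi(\Sigma^\circ,\cdot)$ to second order at its critical point $y$. By Claim~\ref{cl:poly}, every $x'$ on the segment from $y$ to $\hat x$ satisfies $\|x'-\mathbf1\|\le n^{O(1/d)}$, and $|x'^{\,\sigma}-1|\le n^{O(1/d)}\sum_{v\in\sigma}|x'_v-1|$ for $|\sigma|\le2m$. Therefore Lemma~\ref{lem:sparse}$(ii)$ and~\eqref{eq:Qmodel} give
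\[
\Psi(\Sigma^\circ,\hat x)-\Psi^\circ\le Q_{\Sigma^\circ}(u)-(2m-o(1))G\eta^2\le-\frac g2\Var(u)-(1-o(1))G\eta^2 .
\]
Adding, $\Psi(\Sigma,x)-\Psi^\circ\le\Xi(\Sigma)-\delta(\Sigma)/(3d)$. By~\eqref{eq:start} and Claim~\ref{cl:poly}, one of the two links has $\Xi(\Sigma)\ge-n^{m-2+O(1/d)}$.

By Lemma~\ref{lem:sparse}$(ii)$, $\Delta P_2(\Sigma;y_0)\le\Delta Q_\Sigma(\hat x-\mathbf1)+n^{m-5/4+O(1/d)}$. Apply Lemma~\ref{lem:quad}, with $t_3\lesssim n^{m-1.4}$ and $J(\Sigma)\lesssim\delta(\Sigma)/n$ from~\eqref{eq:J}. It gives $\Xi(\Sigma)\le-G\eta^2/2+n^{m-1.1+O(1/d)}$, so $\eta\le n^{-1/25}$. Consequently, every facet in $W_1$ has weight $O_d(1+\chi_0)=o(y_0)$. The last error term in Claim~\ref{cl:poly} can thus be dropped, and~\eqref{eq:start} gives the claim.
\end{proof}

From now on, we fix $\Sigma\in\{\Sigma_1,\Sigma_2\}$, put $\delta=\delta(\Sigma)$, and write $x$ for $\hat x$. We will show that $\Xi(\Sigma)\le0$.

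\subsection{Contracting one level}

A \emph{state} of rank $r$ at level $j$ is a $2r$-cycle $Z$ on $\{*\}\cup W_j$. Suppose $r,\nu\ge1$, and write $a=a_j$, $b=b_j$. There are unique families on $W_{j+1}$ such that
\[
Z=R+{*}N+aT_a+bT_b+{*}aC_a+{*}bC_b+abU+{*}abK .
\]
In the model, $N$ is empty. For $v\in\{a,b\}$, put
\[
\begin{aligned}
Z^+&=R+{*}(N+T_a+T_b),&\qquad M_v&=C_v+{*}K,\\
Z^\flat&=R+a(N+T_a)+bT_b+abM,& M&=C_b+U .
\end{aligned}
\]
Thus $Z^+$ is the contraction of $\{*,a,b\}$, and $M_v$ is the link of $\{*,v\}$ with the other vertex of level $j$ renamed $*$. They are states at level $j+1$, of ranks $r$ and $r-1$. The cycle $Z^\flat$ is the contraction of $\{*,a\}$ to $a$. Hence $M$ is a cycle on $W_{j+1}$ and $M\equiv\partial T_b\pmod2$. In rank $0$, put $Z^+=Z^\flat=Z$.

We compare every state with the contracted links of the heaviest vertices. Define the \emph{principal states} $Y_{r,j}$, for $j\ge m-r+1$, by
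\[
Y_{m,1}=\Sigma,\qquad Y_{r-1,m-r+2}=M_a(Y_{r,m-r+1}),\qquad Y_{r,j+1}=Y_{r,j}^+ .
\]
Each $Y_{r,m-r+1}$ is a link in $\Sp$, and $C_{r,j}:=Y_{r,j}-{*}$ is the set of its facets in $W_j$. Let $\EE_{0,j}$ and $\LL_{0,j}$ be empty, and put
\[
\EE_{r,j}=C_{r-1,j+1}+ab\,\EE_{r-1,j+1},\qquad\LL_{r,j}=aC_{r-1,j+1}+bC_{r-1,j+1}+ab\,\LL_{r-1,j+1}.
\]
When $\Sigma$ is the model, $\LL_{r,j}$ is the link of $*$ in $Y_{r,j}$. For a state $Z$ of rank $r$ at level $j$, let $E(Z)$ be the number of members of $\EE_{r,j}$ contained in no member of $Z_*$. Induction on $r$ gives $E(Y_{r,m-r+1})=0$. Put
\[
\begin{aligned}
D(Z)&=(-\Delta|M_a|)_++(-\Delta|M_b|)_+,&\qquad I(Z)&=J(Z)+E(Z)/m,\\
\Gamma(Z)&=\bigl|\Delta|Z|\bigr|+\sum_{w\in W_j}|\Delta\deg_Z(w)|,& e(Z)&=D(Z)+I(Z).
\end{aligned}
\]
Here $D$ measures the deviation from the model at the current level, and $I$ measures the inherited error. We define $\Gamma$ in the same way for cycles on $W_j$. In rank $0$, put $D=I=e=0$. Finally, put $\Theta_{r,j}=\sum_{s=0}^r\bigl(e(Y_{r-s,j+s})+\Gamma(Y_{r-s,j+s})\bigr)$.

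In the next three claims, $Z$ is any state of rank $r\ge1$ at level $j$ with $\nu\ge1$. We omit the argument $Z$, and put $Y=Y_{r-1,j+1}$, $C=C_{r-1,j+1}$ and $\Theta=\Theta_{r-1,j+1}$. The states $Y$ and $M_v$ have the same $\nu$ as $Z$. The models of $M_v$ and $Y$ coincide, as do those of $M$ and $Y^\flat$.

\begin{claim}\label{cl:count}
The following hold for $v\in\{a,b\}$.
\begin{itemize}
\item[$(i)$] $|N|\le D+2J$, and $\Delta|C_v|$, $\Delta|K|$, $\Delta|U|$ are $O(e)$. If $\nu\le2$, so are $\Delta|T_v|$ and $\Delta|Z^+|$.
\item[$(ii)$] $I(M_v)\le I+4me/\nu$.
\item[$(iii)$] $|C_a\setminus C|+|C_b\setminus C|\le2mD+O(D+mI)+O_d(\Theta)$ and $\dist(C_v,C)=O(me)+O_d(\Theta)$.
\item[$(iv)$] $\dist(M_v,Y)+\dist(M,Y^\flat)=O(m^2e)+O_d(\Theta)$, and $\Delta\deg_M(w)=O(me)$ for every $w$.
\item[$(v)$] $\Gamma(M_v)+\Gamma(M)+\dist(Z_*,\LL_{r,j})\lesssim e+\Theta$.
\item[$(vi)$] If $\nu\ge3$, all but $O(m^2e)+O_d(\Theta)$ members of $\EE_{r,j+1}$ have odd multiplicity in $M$. Moreover, $I(Z^+)=O(me)+O_d(\Theta)$ and $\Gamma(Z^+)\le\Gamma+O_d(e+\Theta)$.
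\end{itemize}
\end{claim}

\begin{proof}
We use induction on $r$. For $r\ge2$, the error terms in the claim for $Y$ are then all $O_d(\Theta)$.

$(i)$, $(ii)$ We have $|N|=\Delta\deg(*)-\Delta|M_a|-\Delta|M_b|+\Delta|K|\ge0$, and each of these four differences is at most $J$ by~\eqref{eq:ubt}. This bounds $|N|$, $\Delta|K|$ and $\Delta|C_v|$. For $r\ge2$, Lemma~\ref{lem:alg}$(ii)$ and~\eqref{eq:J} give $\kappa(M_v)\le J+D$ and $J(M_v)\le J+4m(J+D)/\nu$. Also $E(M_v)\le E$, because $ab\,\EE_{r-1,j+1}\subseteq\EE_{r,j}$. This proves $(ii)$.

For $r\ge2$, the model has $|U|=h_{r-1}(\nu)-h_{r-1}(\nu-1)$. Lemma~\ref{lem:alg}$(iv)$, applied to $M_b$ and $M$ at the vertex $*$, gives
\begin{equation}\label{eq:kM}
0\le\kappa(M)\le\kappa(M_b)+\Delta|U| .
\end{equation}
Thus $\Delta|U|\ge-e$. This also holds for $r=1$. Indeed, the model then has $U$ empty unless $\nu=1$, and in that case an empty $U$ forces $Z\equiv0$ and $J\ge1$. For the upper bound, note that
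\begin{equation}\label{eq:TU}
\dist(Z-*,Z^+-*)=|T_a|+|T_b|+|U|=\deg(a)+\deg(b)-|M_a|-|M_b|-|U| .
\end{equation}
Let $\nu\ge3$ and $\varrho=4r/(\nu-2)$. Lemma~\ref{lem:alg}$(iv)$ gives $\kappa(Z^+)\le\kappa+2J+D-\Delta|U|$, and $\Delta|Z^+|=\Delta|Z|-\Delta|U|+O(e)$. Since $\varrho\le12r/\nu$, \eqref{eq:J} gives $\Delta|Z|+(1+\varrho)\kappa\le5J$. Hence
\[
0\le J(Z^+)\le5J+(2+\varrho)\bigl(O(e)-\Delta|U|\bigr).
\]
It follows that $\Delta|U|=O(e)$ and $J(Z^+)=O(me)$. If $\nu\le2$, then Lemma~\ref{lem:alg}$(iii)$ and~\eqref{eq:J} show that $\Delta|Z|$ and every $\Delta\deg(w)$ are $O(J)$. Also $R$ is empty, so~\eqref{eq:TU} equals $|Z|-\deg(*)$. This gives $\Delta|U|=O(e)$, and the rest of $(i)$ follows.

$(iii)$ Apart from at most $E+J$ exceptions, a set $\sigma\in C$ lies in a member of $Z_*$ and is repeated in neither $C_a$ nor $C_b$. Since $Z_*$ is a cycle, $\sigma$ then lies in at least two of its members. So the number of $v\in\{a,b\}$ with $\sigma\notin C_v$ is at most $\deg_N(\sigma)$. Therefore
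\[
|C\setminus C_a|+|C\setminus C_b|\le(2r-1)|N|+2E+2J .
\]
Now use $(i)$ and $|C_v\setminus C|=|C\setminus C_v|+\Delta|C_v|-\Delta|C|$.

$(iv)$ For $M_v$, apply~\eqref{eq:dist} at $*$. If $r=1$ or $\nu=1$, then $M$ and $Y^\flat$ consist of copies of a single set, and $(i)$ suffices. Otherwise, \eqref{eq:kM} gives $\kappa(M)=O(e)$. By Lemma~\ref{lem:alg}$(ii)$ and $(iii)$, $\df(M)=O(me)$ and $\Delta\deg_M(w)=O(me)$. Put $a'=a_{j+1}$. In the model, every member of $U$ contains $a'$, so
\[
|U-a'|=\Delta|U|-\Delta\deg_M(a')+\Delta\deg_{C_b}(a').
\]
The last term is at most $\dist(C_b,C)+\Gamma(Y)+D(Y)$. Thus $|U-a'|=O(me)+O_d(\Theta)$. Since $Y^\flat-a'=C-a'$, we can finish by applying~\eqref{eq:dist} at $a'$.

$(v)$ For $w\ne a'$, the degree of $w$ in $Y^\flat$ is $\deg_Y(w)-\deg_Y({*}a'w)$. Hence $\Gamma(Y^\flat)\lesssim\Theta$ by induction, and $(iv)$ bounds $\Gamma(M_v)$ and $\Gamma(M)$. We have $Z_*=N+aC_a+bC_b+abK$ and $\dist(K,Y_*)\le\dist(M_a,Y)$, so the remaining bound also follows by induction.

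$(vi)$ A member of $C_{r-1,j+2}$ occurs once in $Y^\flat$. Any other member of $\EE_{r,j+1}$ has the form $\{a_{j+1},b_{j+1}\}\cup\sigma$ with $\sigma\in\EE_{r-1,j+2}$. It occurs in $Y^\flat$ as often as $\sigma$ occurs in $M(Y)$. So the first assertion follows from $(iv)$ and induction. Since $M\equiv\partial T_b$, it bounds $E(Z^+)$, and $J(Z^+)$ was bounded above. Finally, $\Gamma(Z^+)\le\Gamma+\Gamma(M_a)+\Gamma(M)$.
\end{proof}

We now bring in the weights. Choose a large absolute constant $K_0$ before $m$, and a small $\varepsilon=\varepsilon(d)>0$ after $m$. For a state $Z$ at level $j$, define
\[
\Phi(Z;t)=\Delta P_2(Z;t)-K_0(t-1)z_jy_j^2\,I(Z).
\]
This is an affine function of $t$, and it vanishes in rank $0$. Put
\[
\bar x=\frac{x_a+x_b}2,\qquad t'=\frac{1+\bar x}2,\qquad\Omega=\frac{x_a-x_b}2\bigl(P_1(N+T_a)-P_1(T_b)\bigr).
\]

\begin{claim}\label{cl:step}
Suppose that $\eta\le\varepsilon z_jy_j^{-2}$, that $\tau=t-1$ lies in $[z_{j-1}/3,2z_{j-1}]$, and that $0\le c'\le1$. Then there are numbers $\alpha\asymp z_{j-1}y_j$ and $0\le\beta=O(z_{j-1})$ such that
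\[
\begin{aligned}
\Phi(Z;t)+c'\Delta P_2(Z^\flat)\le{}&(1+c')\bigl(\Phi(Z^+;\bar x)+\Delta\Omega+x_ax_b\,\Delta P_2(Y^\flat)\bigr)\\
&+\alpha\Phi(M_a;t')+\alpha\Phi(M_b;t')+\Phi(Y;1)+\beta\Phi(Y;0)\\
&-\tfrac15\tau z_je+O_d\bigl(\tau z_jy_j^{-1/2}\Theta\bigr).
\end{aligned}
\]
If $\nu\le2$, the terms $\Phi(Z^+;\bar x)$ and $\Delta\Omega$ are omitted.
\end{claim}

\begin{proof}
In this proof, $y=y_j$, $z=z_j$, $\chi=\chi_j$, $z_a=x_a-1$ and $z_b=x_b-1$. Put $\Lin(\FF)=\sum_{w\in W_{j+1}}(x_w-1)\deg_\FF(w)$. For every $s$,
\begin{equation}\label{eq:lin}
P_2(M_v;s)+\Lin(M_v)=P_1(C_v)+sP_1(K),\qquad P_2(Y;0)+\Lin(Y)=P_1(C).
\end{equation}
Define $\alpha=(tx_ax_b-1)/(2t')$, $\beta_a=tx_a-1-\alpha$, $\beta_b=(t-x_a)x_b-\alpha$ and $\beta=\beta_a+\beta_b$. Checking each of the eight types of members of $Z$ gives the identities
\begin{align}
P_2(Z;t)={}&P_2(Z^\flat)+(t-x_a)P_1(N)+P_2(M_a;1)\notag\\
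&+\sum_{v=a,b}\Bigl(\alpha P_2(M_v;t')+\alpha\Lin(M_v)+\beta_vP_1(C_v)+\tau z_v|M_v|\Bigr)\notag\\
&+z_az_b\bigl(t|K|-|C_b|\bigr),\label{eq:id1}\\
P_2(Z^\flat)={}&P_2(Z^+;\bar x)+\Omega+x_ax_bP_2(M)+(x_ax_b-1)\Lin(M)+z_az_b|M|.\label{eq:id2}
\end{align}
We subtract the same identities for the model. By~\eqref{eq:decay}, $zy^4=O(\tau/m)$. Hence $\alpha$ lies between two positive absolute multiples of $\tau y$, and
\[
\beta_v=(1+O(1/m))\frac{\tau y}{1+y}.
\]
For $F\subseteq W_{j+1}$ with $|F|\le2m$, the number $x^F-1$ is within $O_d(\eta\sqrt y)$ of the interval $[0,\chi]$. By~\eqref{eq:chi}, $F$ contributes $O(z/(m\sqrt y))$ to $P_1$ and $O(z^2/(m^2y))$ to $P_2$. Call a quantity \emph{negligible} if it is at most
\[
O(\tau z/m)D+O(\tau zy^2)I+O_d(\tau zy^{-1/2}\Theta).
\]

There are two main terms. First, $\sum_v\tau z_v\Delta|M_v|$ is at most $-\tau zD$ plus a negligible quantity. Second, Claim~\ref{cl:count}$(iii)$ and~\eqref{eq:chi} bound $\sum_v\beta_v(P_1(C_v)-P_1(C))$, up to negligible quantities, by
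\[
\frac{\tau y}{1+y}\cdot2mD\chi\le\Bigl(\frac23+O\Bigl(\frac1m\Bigr)\Bigr)\tau zD .
\]
By~\eqref{eq:lin}, the remaining term $\beta\Delta P_1(C)$ equals $\beta\Delta P_2(Y;0)+\beta\Delta\Lin(Y)$. The last summand is negligible, since $|\Delta\Lin(Y)|\le(\chi+\eta)\Gamma(Y)$.

The terms with $P_1(N)$ or $z_az_b$ are negligible by Claim~\ref{cl:count}$(i)$ and $\Delta|K|\le J$. By Claim~\ref{cl:count}$(iv)$, replacing $P_2(M_a;1)$ by $P_2(Y;1)$ and $x_ax_bP_2(M)$ by $x_ax_bP_2(Y^\flat)$ costs $O(z^2ye)+O_d(z^2y\Theta)$, which is negligible. By~\eqref{eq:ubt} and Claim~\ref{cl:count}$(iv)$, $(v)$,
\[
\Delta\Lin(M_v)\le\chi J+O_d(\eta(e+\Theta)),\qquad\Delta\Lin(M)\le O(m\chi e)+O_d(\eta(e+\Theta)),
\]
so the corresponding terms are negligible. If $\nu\le2$, then $Z^+$ consists of copies of at most one set. In that case, $\Delta P_2(Z^+;\bar x)$ and $\Delta\Omega$ are $O(z^2e)$ by Claim~\ref{cl:count}$(i)$, and are negligible too.

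It remains to replace $\Delta P_2$ by $\Phi$. This costs nothing for $(Y;1)$ and $(Y;0)$. We have $z_{j+1}y_{j+1}^2=O(z/m)$. So for $Z^+$, Claim~\ref{cl:count}$(vi)$ bounds the cost by $O(K_0z^2e)+O_d(z^2\Theta)$. For $M_v$, Claim~\ref{cl:count}$(ii)$ bounds it by $O(K_0\tau yz^2)(I/m+e/\nu)$. Here $yz/\nu=o(1)$, since either $\nu\ge n/3$ or $z$ is exponentially small. On the left side, the replacement gains $K_0\tau zy^2I$. Apart from the term in $\Theta$, the total remainder is therefore at most
\[
\Bigl(-\frac13+O\Bigl(\frac{K_0}m\Bigr)\Bigr)\tau zD+\Bigl(-K_0+O(1)+O\Bigl(\frac{K_0}m\Bigr)\Bigr)\tau zy^2I\le-\frac15\tau ze .\qedhere
\]
\end{proof}

The term $\Omega$ records the difference between the two weights on a level.

\begin{claim}\label{cl:asym}
If $\nu\ge3$ and $\eta\le\varepsilon z_jy_j^{-2}$, then
\[
\Delta\Omega\le O_d(\varepsilon)\zeta_j^2\bigl(e+e(Z^+)+\Theta+\Theta_{r-1,j+2}\bigr)+o(n^{r-1})\sum_{l=j}^{j+r}(x_{a_l}-x_{b_l})^2 .
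\]
\end{claim}

\begin{proof}
Let $e'=e+e(Z^+)+\Theta+\Theta_{r-1,j+2}$. For $\sigma\in\EE_{r,j+1}$, let $l>j$ be the first level disjoint from $\sigma$. Exactly two members of $\LL_{r,j+1}$ contain $\sigma$, namely $\sigma\cup\{a_l\}$ and $\sigma\cup\{b_l\}$, and these pairs partition $\LL_{r,j+1}$. Apply Claim~\ref{cl:count}$(v)$ to $Z^+$ and Claim~\ref{cl:count}$(vi)$ to $Z$, and use $M\equiv\partial T_b$. All but $O_d(e')$ members of $N+T_a+T_b$ then form such pairs, with exactly one member of each pair in $T_b$. In the model there are no exceptions.

Each exception contributes $O(\eta z_j)=O(\varepsilon\zeta_j^2)$ to $\Omega$, and each pair contributes $\pm\frac12(x_a-x_b)(x_{a_l}-x_{b_l})x^\sigma$. The sets $\sigma$ with $l>j+1$ have total weight $o(n^{r-1})$, by Lemma~\ref{lem:alg}$(ii)$. Those with $l=j+1$ form $C_{r-1,j+2}$, and in the model they all have the sign $+$. Finally, vertex degrees in $C_{r-1,j+2}$ are $O_d(n^{r-2})$ and $\|x-\mathbf1\|_1\le n^{1/2+O(1/d)}$. Hence $\Delta P(C_{r-1,j+2})=O_d(e')+o(n^{r-1})$, and the claim follows.
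\end{proof}

\subsection{The comparison with the cyclic polytope}

Starting from $\Phi(\Sigma;y_0)$, we apply Claim~\ref{cl:step} repeatedly. \emph{Stage $i$} treats the states of rank $r$ at level $j=i+m-r$, for $r=m,m-1,\dots,1$ in this order. They all have $\nu=n-d-2(i-1)$, and the last stage is the one with $\nu\in\{1,2\}$. Before treating rank $r$, we combine the terms of the principal state $Y_{r,j}$ into one expression $c\bigl(\Phi(Y_{r,j};t)+c'\Delta P_2(Y_{r,j}^\flat)\bigr)$. This is possible because $\Phi$ is affine in $t$. In stage $1$, these terms include the one for $M_a$ of the previous principal state. For the other states, $c'=0$. Only the terms $\Phi(Z^+;\bar x)$ pass to the next stage.

By~\eqref{eq:decay} and $\eta\le n^{-1/25}$, there is $\varepsilon'=\varepsilon'(d)>0$ such that the hypothesis on $\eta$ in Claim~\ref{cl:step} holds in stages $1,\dots,p$ whenever $\eta\le\varepsilon'\zeta_p$. We call such a stage $p$ \emph{admissible}. Let $c_r(i)$ be the sum of $c(1+c')$ over the expressions of rank $r$ in stage $i$. Put
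\[
q_r=y_{m-r}y_{m-r+1},\qquad H_r=\prod_{r<s\le m}q_s\le n^{O(1/d)},\qquad B_r(i)=\sum_{s=0}^{m-r}H_{r+s}\,i^s .
\]
Then $B_{r-1}(i)=H_{r-1}+iB_r(i)$. Since $q_r$ increases with $r$, also $B_{r-1}(i)\ge q_rB_r(i)$.

\begin{claim}\label{cl:coef}
In every admissible stage $i$, the hypotheses of Claim~\ref{cl:step} hold. Both $c_r(i)$ and the coefficient of the principal state of rank $r$ are $\asymp B_r(i)$. The other states of rank $r$ have total coefficient $O_d(H_r)$, and there are none for $r=m$. Moreover, $c_r(i)\le(2i)^{m-r}/(m-r)!+o(n^{m-r})$.
\end{claim}

\begin{proof}
We use downward induction on $r$, starting from $c_m(i)=1$. With $j=i+m-r$ and $c_{r-1}(0)=0$, Claim~\ref{cl:step} gives
\[
c_{r-1}(i)\le c_{r-1}(i-1)+\bigl(2+O(z_{j-1}y_j)\bigr)c_r(i).
\]
By~\eqref{eq:decay}, $\sum_iz_{j-1}y_jB_r(i)\lesssim q_rH_r=H_{r-1}$. This gives all the upper bounds. The principal state of rank $r-1$ receives a coefficient $\gtrsim q_rH_r$ from the term $\alpha\Phi(M_a;t')$ in stage $1$. It receives a further $\gtrsim B_r(l)$ from $\Phi(Y;1)$ in each stage $l$. This gives the lower bound.

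For the states that are not principal, the condition on $t$ is immediate. For the principal state of rank $r-1$, consider its term from the previous stage, or from $M_a$ if $i=1$. This term has $0.4z_j\le t-1\le1.1z_j$ and coefficient $\gtrsim q_rB_r(i)$. Its other terms have total coefficient $O_d(y_{j-1}B_r(i))$, and they change $c(t-1)$ by $O_d(z_{j-1}B_r(i))$. Since $y_{j-1}=o(q_r)$ and $z_{j-1}\lesssim y_{j-1}z_j$, the conditions on $t$ and $c'$ hold.
\end{proof}

For admissible $p$, let $\Pi(p)$ be the sum of $c\tau z_je(Z)$ over all applications of Claim~\ref{cl:step} in stages $1,\dots,p$. Let $\Tail(p)$ be the sum of $c(1+c')(\Phi(Z^+;\bar x)+\Delta\Omega)$ over the applications in stage $p$; it is zero for the last stage. Write $e_r(i)$, $\Gamma_r(i)$, $\Theta_r(i)$ for the values belonging to $Y_{r,i+m-r}$, and put
\[
\Lambda_i=\zeta_i^2\Bigl(\sum_{\text{stage }i}c\,e(Z)+\sum_{r=0}^mB_r(i)\Theta_r(i)\Bigr).
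\]

\begin{claim}\label{cl:sum}
For admissible $p$, we have $\sum_{i\le p}\Lambda_i\lesssim(\Pi(p)+\delta)\log n$. The factor $\log n$ can be omitted if the sum is restricted to $i\ge\sqrt{\log n}$. Moreover,
\begin{equation}\label{eq:final}
\Xi(\Sigma)\le\Tail(p)-\frac g2\Var(u)-\frac G3\eta^2-\frac{\Pi(p)}6-\frac\delta{3d}.
\end{equation}
\end{claim}

\begin{proof}
The number $\Gamma_0(i)$ is constant, and $\Gamma_r(i+1)\le\Gamma_r(i)+O_d(e_r(i)+\Theta_{r-1}(i))$ by Claim~\ref{cl:count}$(vi)$. Induction on $r$ gives
\[
\Theta_r(i)\lesssim\sum_{s\le r}\Bigl(i^m\Gamma_s(1)+\sum_{l\le i}(i-l+1)^me_s(l)\Bigr).
\]
The principal states in stage $1$ are links in $\Sp$, so $\Gamma_m(1)\lesssim\delta$ and $\Gamma_s(1)\lesssim e_{s+1}(1)$ for $s<m$. The coefficient of $e_{s+1}(1)$ in $\Pi(p)$ is $\asymp H_s$. Thus $B_s(1)\Gamma_s(1)\lesssim\Pi(p)+\delta$. In stage $l$, we have $\tau z_j\gtrsim\zeta_l^2$. Also $B_r(i)\le(i-l+1)^mB_s(l)$ for $s\le r$ and $l\le i$. By the decay of $z_i$, the sum $\sum_{i\ge l}(i-l+1)^{2m}\zeta_i^2$ is $O_d(\zeta_l^2\log n)$, and it is $O_d(\zeta_l^2)$ when restricted to $i\ge\sqrt{\log n}$. This proves the bounds on $\Lambda_i$.

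Now add the inequalities of Claim~\ref{cl:step}. Since $z_{j-1}z_jy_j^{-1/2}\lesssim\zeta_i^2q_ry_m^{-1/2}$ and $q_rB_r(i)\le B_{r-1}(i)$, their terms in $\Theta$ total
\[
O_d(y_m^{-1/2})\sum_{i\le p}\Lambda_i=o(\Pi(p)+\delta).
\]
In the same way, Claim~\ref{cl:asym} bounds the terms $\Delta\Omega$ from the stages before $p$ by $O_d(\varepsilon)\Pi(p)+o(\Pi(p)+\delta)+o(n^{m-1})\eta^2$. Here we used $B_r(i)\lesssim n^{m-r}$ and $\sum_l(x_{a_l}-x_{b_l})^2\le2\eta^2$. Finally, $I(\Sigma)=J(\Sigma)\lesssim\delta/n$, so $\Delta P_2(\Sigma;y_0)=\Phi(\Sigma;y_0)+o(\delta)$. This gives~\eqref{eq:final}.
\end{proof}

If the last stage is admissible, \eqref{eq:final} already gives $\Xi(\Sigma)\le0$. Otherwise, we stop shortly before the weights depart from $y$ and use Lemma~\ref{lem:quad}.

\begin{claim}\label{cl:stop}
If the last stage is not admissible, then $\Xi(\Sigma)<0$.
\end{claim}

\begin{proof}
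Suppose $\Xi(\Sigma)\ge0$, and let $p$ be the last admissible stage. Then $0<\zeta_p\lesssim\eta\le n^{-1/25}$, so $p\gtrsim\log n$. Let $Z$ be a state of rank $r$ at level $j$ in an admissible stage later than $\sqrt{\log n}$. All weights in $Z^+$ are $1+o(1)$. So a member $F$ contributes to $P_2(Z^+;\bar x)$ at most $2\sum|x_v-1||x_w-1|$ in absolute value, where the sum is over the pairs in $F$. Vertex degrees in $Z^+$ are at most $O_d(n^{r-1})+J(Z^+)$. Hence
\[
|P_2(Z^+;\bar x)|+|\Omega|\le\bigl(O_d(n^{r-1})+J(Z^+)\bigr)\bigl(O(z_jz_{j+1})+O_d(\eta z_j)\bigr).
\]
The same estimate holds for the model. As $K_0$ is large and $\varepsilon'$ is small,
\begin{equation}\label{eq:crude}
\Phi(Z^+;\bar x)+\Delta\Omega\le O_d(n^{r-1}\zeta_j^2).
\end{equation}
Thus $\Tail(p)\le O_d(n^{m-1}\eta^2)$, and~\eqref{eq:final} gives $\Pi(p)+\delta\lesssim n^{m-1}\eta^2$. By Claim~\ref{cl:sum} and the pigeonhole principle, there is $i$ with $p-\log\log n\le i\le p$ such that
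\[
\Lambda_{i-1}+\Lambda_i=o(n^{m-1}\eta^2),\qquad\zeta_{i-1}\le(\log n)^{O_d(1)}\eta .
\]

We estimate $\Tail(i-1)$, discarding errors $o(n^{m-1}\eta^2)$. The states that are not principal can be discarded by~\eqref{eq:crude} and Claim~\ref{cl:coef}. The terms $\Delta\Omega$ can be discarded by Claim~\ref{cl:asym}. Each remaining term is at most $\Delta P_2(Y;\bar x)$, where $Y=Y_{r,i+m-r}$, and has coefficient at most $c_r(i-1)$. Let $\xi=x-\mathbf1$ on the ground set of $Y$, with $\xi_*=\bar x-1$, and let $n'\le n-2i+1$ be the size of this set. Then $\xi$ is nonincreasing and $\|\xi-u\|_1+\|u\|\lesssim\zeta_i$ on this set. The difference between $\Delta P_2(Y;\bar x)$ and $\Delta Q_Y(\xi)$ is $O_d((n^{r-1}+J(Y))\zeta_i^3)$, which can be discarded.

Let $r=1$, so that $Y$ is empty or a contraction of a polygon. If $\Gamma(Y)=0$, then $Y$ is a Hamiltonian cycle, and $\Delta Q_Y(\xi)\le0$. Indeed, adding a constant makes $\xi$ nonnegative without changing $\Delta Q_Y(\xi)$, and $\Delta b(S,S')\le0$ for all initial segments, in the notation of Lemma~\ref{lem:quad}. If $\Gamma(Y)\ge1$, then $\Delta Q_Y(\xi)=O_d(\Theta_1(i)\zeta_i^2)$, which can be discarded.

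Let $r\ge2$. If $n'<\sqrt n$, then $\Delta Q_Y(\xi)=O_d((n^{r-3/2}+J(Y))\zeta_i^2)$, which can be discarded. Otherwise Lemma~\ref{lem:quad} applies with $t_3\lesssim n^{r-1.4}+\Theta_r(i)$. To see this, note that triples avoiding $*$ have degree $O_d(n^{r-2})$, because $Y$ is a contraction of a link in $\Sp$. Pairs have degree $O_d(n^{r-2})$ in $\LL_{r,i+m-r}$, which is within distance $O_d(\Theta_r(i))$ of $Y_*$ by Claim~\ref{cl:count}$(v)$. The error term of the lemma can again be discarded. By Claim~\ref{cl:coef} and the binomial theorem,
\[
\sum_{r=2}^mc_r(i-1)\,g_r(n-2i+1)\le\frac{4(n-1)^{m-2}}{(m-2)!}+o(n^{m-2})=g+o(n^{m-2}).
\]
Restricting $u$ does not increase $\Var(u)$, and $\Var(u)\le n\eta^2$. Thus $\Tail(i-1)\le\frac g2\Var(u)+o(n^{m-1}\eta^2)$. Now~\eqref{eq:final} for stage $i-1$ gives $\Xi(\Sigma)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
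Claims~\ref{cl:sum} and~\ref{cl:stop} give $\Xi(\Sigma)\le0$ for both links. By Claim~\ref{cl:master}, $\lambda(\Sp)=\lambda$ and $\Xi(\Sigma_1)=\Xi(\Sigma_2)=0$. Thus $\CC$ is extremal, and Claim~\ref{cl:stab} gives the value of the maximum.

Moreover, the last stage $p$ is admissible, and~\eqref{eq:final} gives $\delta=\Pi(p)=0$ for both links. So every facet contains a hub, and every $\Lambda_i$ vanishes. By Claim~\ref{cl:count}, every principal state $Z$ of positive rank has $N$ empty, $M_a=M_b=Y$ and $M=Y^\flat$. Hence the foldings of $Z$ and $Z^\flat$, obtained by identifying the vertices of each level, are determined by those of $Z^+$, $Y$ and $Y^\flat$. In rank $0$, the principal states equal their models, and so does $Z^+$ in the last stage. By induction, both links have the same folding as $\Sigma^\circ$, so $\Sp$ has the same folding as $\CC$. Conversely, on a sphere with this folding, the Perron vector of $\CC$ gives the value $\lambda$, so the sphere is extremal.
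\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
The sphere $\CC$ is the one-point suspension $v_1(\Sigma^\circ-*)+v_2(\Sigma^\circ-*)+v_1v_2\Sigma^\circ_*$, and the one-point suspension of any sphere is a sphere~\cite{JL}. For $1\le j\le n/3$, the faces of $\Sigma^\circ$ in $W_j$ form a piecewise linear ball. Its boundary is $\CC_{|W_j|,2m-1}$, which is invariant under exchanging its end vertices $a_j,b_j$. Exchanging them in every facet of the ball therefore gives another piecewise linear sphere. This preserves the folding and the degrees of all subsets of $W_{j+1}$. So we may perform the exchange, in increasing order, for every $j$ in an arbitrary set $\mathcal J$ of integers in $[\sqrt n,n/3]$. The one-point suspension of the result is extremal by $(b)$.

We can recover $\mathcal J$ from this sphere. The hubs are the two vertices of largest degree. In the link of a hub, join two vertices if they lie in more than $n^{m-3/2}$ common facets. Level $j$ then consists of the vertices at distance $j$ from $*$. For $\sqrt n\le j\le n/3$, the pairs $a_ja_{j+1}$ and $b_jb_{j+1}$ of $\Sigma^\circ$ lie in $\gtrsim n^{m-1}$ facets inside $W_j$ and in $\gtrsim jn^{m-2}$ other facets. The pairs $a_jb_{j+1}$ and $b_ja_{j+1}$ have degree $O_d(n^{m-2})$. Hence $j\in\mathcal J$ if and only if no pair between levels $j$ and $j+1$ has degree $f(2m-2,n-d)$. There are at least $2^{n/4}$ choices of $\mathcal J$.
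\end{proof}

\section{Concluding Remarks}\label{sec:remark}

We have not computed $d_0$, and our proof does not cover the finitely many odd dimensions with $5\le d<d_0$. The main use of large $d$ is in Claim~\ref{cl:step}, where the error $O(K_0/m)$ must be smaller than the margin $1/3$. We conjecture that the cyclic polytope is extremal for every $d$ and all sufficiently large $n$. Some restriction on $n$ is necessary, as Liu and O~\cite{LO} showed for $d=3$ and $n=8$.

The Upper Bound Theorem concerns faces of every size, whereas Theorem~\ref{thm:main} concerns facets. One can ask which spheres maximize the spectral radius of the hypergraph of faces of size $k$. For $d=3$ and $k=2$, this is the problem of Boots, Royle, Cao and Vince. For odd $d\ge5$ and $d/2<k<d$, we do not know the extremal spheres. One can also replace the sphere by another closed manifold, in analogy with the results for graphs on surfaces~\cite{ZFL}. Lemma~\ref{lem:alg} applies to every mod~$2$ cycle and may be useful for this question.

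\end{document}
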